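# Quadratic Queries Can Be Answered Privately at the Price of Linear Ones

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose a private point $x\in\mathbb R^d$ must be protected against every change of Euclidean length at most $1$. A linear map of $x$ can be published with error proportional to its Frobenius norm, however many coordinates it has. We prove that the same holds for quadratic maps, up to polylogarithmic factors. For any symmetric matrices $M_1,\dots,M_k$, an efficient $(\epsilon,\delta)$-differentially private algorithm publishes all the values $x^TM_qx$ with $\ell_2$ error $\tilde O\big(\sqrt{x^TWx}/\epsilon+\sqrt{\|W\|}/\epsilon^2\big)$, where $W=\sum_qM_q^2$. The first term is the cost of the linearization at $x$. In the second term, the operator norm replaces the trace that input perturbation pays.

We then apply this result to distance queries. The distances from $x$ to any number of affine subspaces can be published with root-mean-square additive error $\mathrm{polylog}(d/\delta)/\epsilon$. There is no multiplicative error, and no dependence on the number of subspaces or the length of $x$. The best bound that we can derive from earlier methods is $\tilde O(\min\{\sqrt k,d^{1/4}\}/\epsilon)$. A power of $\log d$ is unavoidable.

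## 1 Introduction

The Gaussian mechanism [DKMMN06] is the standard way to publish a vector of small Euclidean sensitivity. Sums of bounded vectors, Gram matrices and minimizers of strongly convex losses are all of this kind. Once a noisy copy of the vector is public, every linear query can be answered from it, as accurately as if it were the only query.

Many questions about a vector are not linear. An analyst may want its distance from a subspace, the residual of a linear model, or the variance that a group of directions explains. One such number has sensitivity $1$, so it can be published with constant noise. For $k$ of them, composition raises the noise to $\sqrt k$. Reading them off a noisy copy does not help much, since the noise vector has length $\sqrt d$ and distances are off by $d^{1/4}$ even after the bias is removed. Whether many nonlinear queries can be answered at the cost of one is a recurring question in private query release [RR10, Ull15].

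We answer this question, in mean square, for quadratic queries under Euclidean adjacency. Let $F(x)=(x^TM_qx)_{q\le k}$ and $W=\sum_qM_q^2$. The Jacobian of $F$ at $x$ has Frobenius norm $2\sqrt{x^TWx}$. Our main result (Theorems 4.1 and 4.2) is a private algorithm whose error, with probability $1-\beta$, is at most
$$\Gamma\sqrt{x^TWx}+\Gamma^2\sqrt{\|W\|},\qquad \Gamma=O\!\left(\frac{\log^5(2d)\,\log(2d/\delta\beta)}{\epsilon}\right).$$
For every workload, the coefficient of the first term is optimal up to the logarithms (Theorem 4.3).

As a consequence, we can publish the numbers $\|A_qx-c_q\|$, for any matrices with $\|A_q\|\le1$ and any vectors $c_q$, with polylogarithmic root-mean-square error (Theorem 5.1). We have not found these questions treated in print in this generality, so we compare with the bounds that the known mechanisms yield. Our guarantees concern the mean square over queries, under any public weighting. We do not bound the largest error.

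**Our technique.** Start with a simple case: $\|W\|=1$ and $x$ is short. Add to $F(x)$ the Jacobian at $x$ times a Gaussian vector. This noise hides the first-order effect of moving $x$, but its covariance depends on $x$. The Jacobian has Frobenius sensitivity $O(1)$, so a small isotropic noise term suffices to hide the change in covariance. That term has length about $\sqrt k$. Projecting onto the answers attainable by matrices of small nuclear norm cuts its effect to about $\|x\|$.

This fails when $x$ is long. A long vector may have a small Jacobian, because it lies mostly in directions that the queries seldom touch. Splitting $x$ along the spectrum of $W$ leaves bilinear forms $a^TB_qb$ with $a$ short and $b$ arbitrarily long. The matrix $ab^T$ then has large nuclear norm, and projection gains nothing.

The main step removes the dependence on $\|b\|$. A convex program splits $a$ into two parts. The first part contributes answers that are close to those of a matrix of small nuclear norm, so the simple method handles it. The second part is the image of a stable vector under a small matrix, and this matrix can be published. Once it is public, the second part has *half the sensitivity* of $a$ and nearly the same length bound. After $\log d$ rounds the sensitivity is so small that input perturbation finishes the job.

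**Organization.** Related work comes next, and Section 2 fixes notation. Section 3 treats bilinear forms, Section 4 quadratic forms and Section 5 distances. The last two also contain lower bounds and comparisons. Section 6 lists open problems, and Appendix A proves the facts about Gaussians.

### 1.1 Related Work

Differential privacy is due to Dwork et al. [DMNS06]. Euclidean adjacency also underlies location privacy [ABCP13]. The error of linear queries is well understood [HR10, NTZ13, BUV14]. For nonlinear queries, the median mechanism [RR10] handles all queries of low sensitivity, with error growing polynomially in the description length of the input. Ullman [Ull15] extended private multiplicative weights to convex minimization queries.

Blocki, Blum, Datta and Sheffet [BBDS12] proved that a centered Gaussian with data-dependent covariance is private under bounded rank-one changes, once its spectrum is shifted away from zero. Our Fact 2.2 is a variant of their analysis. It allows changes of any rank, a moving mean and inverse covariances. A data-dependent mean and covariance also appear together in [BGSUZ21]. Our denoising step is the projection mechanism of Nikolov, Talwar and Zhang [NTZ13]. The proof of Claim 3.3 adapts the standard monotonicity argument for proximal maps.

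Diagonal distance queries, applied to the square root of a histogram, are square roots of counting queries. For that case, Ghazi et al. [GGK+25] obtain closely related relative-error bounds under the usual adjacency, and they control the largest error. Their method works coordinate by coordinate, whereas our queries need not commute. A quantum analogue of our problem is shadow tomography, where recent work estimates many quadratic forms from few copies of a state [JHL26, GPSTW26]. We use no results from these three papers.

## 2 Basic Definitions, Preliminaries and Notations

**Privacy.** Points $x,x'\in\mathbb R^d$ are *neighbors* if $\|x-x'\|\le1$. Pairs $(a,b)$ and $(a',b')$ are neighbors if $\|a-a'\|\le1$ and $\|b-b'\|\le1$.

**Definition 2.1.** An algorithm $\mathsf{ALG}$ is *$(\epsilon,\delta)$-differentially private* if $\Pr[\mathsf{ALG}(x)\in S]\le e^\epsilon\Pr[\mathsf{ALG}(x')\in S]+\delta$ for all neighbors $x,x'$ and all events $S$.

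Under adaptive composition the parameters add up. Throughout, $\epsilon,\delta,\beta\in(0,1]$. Our algorithms use linear algebra and semidefinite programs of size $\mathrm{poly}(k,d)$, which we treat as solved exactly over the reals.

**Parameters.** The following values are fixed in Sections 3 and 4:
$$J=\lceil\log_2(2d)\rceil,\qquad \epsilon_0=\frac{\epsilon}{5J^2},\qquad \gamma=\frac{\delta\beta}{12J^2},\qquad t=1+\sqrt{2\ln(2d/\gamma)},$$
$$\sigma=\frac{30t}{\epsilon_0},\qquad \eta=\frac1{8J},\qquad \sqrt\lambda=\frac{\sigma t}{\eta}.$$
In particular, $\sigma t\le\sqrt\lambda/8$.

**Linear algebra.** We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_*$ for the nuclear norm. A family of $d\times d$ matrices $B_1,\dots,B_k$ is *balanced* if
$$\textstyle\sum_qB_qB_q^T\preceq I\quad\text{and}\quad\sum_qB_q^TB_q\preceq I.$$
For such a family, put $B_\varphi=\sum_q\varphi_qB_q$ and $\Phi(Z)=(\operatorname{tr}B_q^TZ)_{q\le k}$. Let $R(b)$ and $L(a)$ be the $k\times d$ matrices with rows $(B_qb)^T$ and $a^TB_q$. Then
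$$\Phi(ab^T)=R(b)a=L(a)b,\qquad R(b)^T\varphi=B_\varphi b,\qquad \|R(b)\|_F\le\|b\|,\qquad \|L(a)\|_F\le\|a\|.$$
Finally, let $K(n)=\{\Phi(Z):\|Z\|_*\le n\}$. This set is compact and convex, and its support function is $\varphi\mapsto n\|B_\varphi\|$.

**Gaussians.** The letters $g,g'$ denote fresh standard Gaussian vectors.

**Fact 2.2.** Let $N,N'$ be matrices with $\|N-N'\|_F\le3$. Put $H=\lambda I+NN^T$ and $H'=\lambda I+N'N'^T$. Let $\kappa\in\{1,-1\}$ and suppose $\|H^{-\kappa/2}(\mu-\mu')\|\le5$. If $Y\sim\mathcal N(\mu,\sigma^2H^\kappa)$ and $Y'\sim\mathcal N(\mu',\sigma^2H'^\kappa)$, then for all $S$,
$$\Pr[Y\in S]\le e^{\epsilon_0}\Pr[Y'\in S]+\gamma.$$
The same holds for $Y=\mu+\sigma g$ and $Y'=\mu'+\sigma g$ when $\|\mu-\mu'\|\le5$.

**Fact 2.3.** Each of the following fails with probability at most $\gamma$.

1. For a fixed matrix $N$, $\|Ng\|\le t\|N\|_F$.
2. For a balanced family and a fixed $k\times k$ matrix $S$ with $\|S\|\le1$, $\|B_{Sg}\|\le t$.

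## 3 Publishing Bilinear Forms

### 3.1 The Algorithm

Fix a balanced family. We want to publish $\Phi(ab^T)$ with error independent of $\|b\|$. For $\varphi\in\mathbb R^k$ let
$$\mathcal A_\varphi=\begin{pmatrix}0&B_\varphi\\B_\varphi^T&0\end{pmatrix}.$$
Given $w=(a,b)\in\mathbb R^{2d}$, consider the program
$$\text{minimize}\quad w^T(I+\mathcal A_\varphi)^{-1}w+\lambda\|\varphi\|^2\qquad\text{subject to}\quad\|B_\varphi\|\le\tfrac18.\tag{1}$$
On the feasible set $I+\mathcal A_\varphi$ is positive definite, so the objective is strictly convex. Let $\psi$ be the minimizer and let $z=(e,f)=(I+\mathcal A_\psi)^{-1}w$. Thus
$$a=e+B_\psi f,\qquad b=f+B_\psi^Te.\tag{2}$$
We write $(\psi,e,f)=\mathsf{Split}(a,b)$.

> **Algorithm 1: Publishing bilinear forms**
>
> **Input:** a private pair $(a,b)$, a balanced family, and a public number $m>0$.
>
> 1. Set $a_0=a$ and $m_i=(2+4\eta)^im$.
> 2. For $i=0,\dots,J-1$:
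>    - (a) Compute $(\psi,e,f)=\mathsf{Split}(a_i,b)$.
>    - (b) Draw $y\sim\mathcal N\big(\Phi(eb^T),\sigma^2(\lambda I+NN^T)\big)$, where $N=[\,R(b)\ \ L(e)\,]$. Let $\hat y_i$ be the point of $K(3m_i^2)$ nearest to $y$.
>    - (c) Draw $\varphi\sim\mathcal N(\psi,\sigma^2H^{-1})$, where $H=\lambda I+R(f)R(f)^T$. If $\|B_\varphi\|>1/4$, stop and return $0$.
>    - (d) Set $a_{i+1}=2B_\varphi f$.
> 3. Draw $\tilde a=a_J+\sigma g$ and $\tilde b=b+\sigma g'$, and set $\hat y_J=\Phi(\tilde a\tilde b^T)$.
> 4. Return $\sum_{i=0}^J2^{-i}\hat y_i$.

**Theorem 3.1.** Algorithm 1 is $\big((2J+1)\epsilon_0,\,(2J+1)\gamma\big)$-differentially private.

**Theorem 3.2.** Suppose $m\ge\max\{\|a\|,\|R(b)\|_F,\sigma t\}$. With probability at least $1-(5J+4)\gamma$, the output of Algorithm 1 is within distance $56J^2\sigma t\,m$ of $\Phi(ab^T)$.

**Comment.** The number $m$ enters only through post-processing. Privacy therefore holds on all inputs, whether or not $m$ is a valid bound.

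Both proofs use the optimality condition for (1). The gradient of the objective at $\psi$ is $-2\Phi(ef^T)+2\lambda\psi$, so
$$\langle\Phi(ef^T)-\lambda\psi,\ \varphi-\psi\rangle\le0\qquad\text{whenever }\|B_\varphi\|\le\tfrac18.\tag{3}$$

We begin with privacy, which rests on the stability of $\mathsf{Split}$.

**Claim 3.3.** Let $(a,b)$ and $(a',b')$ be neighbors, and use primes for the quantities belonging to the second pair. Then
$$\|z'-z\|\le2,\qquad \lambda\|\psi'-\psi\|^2\le3,\qquad \|B_{\psi'-\psi}f\|\le4.$$

*Proof of Theorem 3.1 based on Claim 3.3.* Treat every $y$, every $\varphi$ and the pair $(\tilde a,\tilde b)$ as published. The output is a function of these $2J+1$ draws. Compare two runs on neighboring inputs whose earlier draws agree. We show by induction that $\|a_i'-a_i\|\le1$, and that each draw meets the hypotheses of Fact 2.2.

Assume $\|a_i'-a_i\|\le1$, so that Claim 3.3 applies in round $i$. Write $\Delta$ for the difference between the two runs.

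In step (b), $\|\Delta N\|_F^2\le\|\Delta b\|^2+\|\Delta e\|^2\le5$. The mean changes by
$$N\binom{\Delta e}{\Delta b}+\Phi(\Delta e\,\Delta b^T).$$
Multiplied by $(\lambda I+NN^T)^{-1/2}$, this vector has length at most $\sqrt5+2/\sqrt\lambda\le5$. So Fact 2.2 applies with $\kappa=1$.

In step (c), $\|\Delta R(f)\|_F\le2$ and
$$\|H^{1/2}\Delta\psi\|^2=\lambda\|\Delta\psi\|^2+\|B_{\Delta\psi}f\|^2\le19.$$
So Fact 2.2 applies with $\kappa=-1$.

If the runs draw the same $\varphi$ and do not stop, then $\|\Delta a_{i+1}\|\le2\cdot\frac14\cdot\|\Delta f\|\le1$. This completes the induction. In step 3 the pair $(a_J,b)$ moves by at most $\sqrt2$, and the last part of Fact 2.2 applies. Composition gives the theorem. ∎

*Proof of Claim 3.3.* Write $\bar z=(z+z')/2$ and $\bar\psi=(\psi+\psi')/2$. Apply (3) to the first input with $\varphi=\psi'$ and to the second with $\varphi=\psi$. Adding the two inequalities gives
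$$\lambda\|\Delta\psi\|^2\le\langle\Phi(e'f'^T)-\Phi(ef^T),\Delta\psi\rangle=\tfrac12\big(z'^T\mathcal A_{\Delta\psi}z'-z^T\mathcal A_{\Delta\psi}z\big)=\langle\mathcal A_{\Delta\psi}\bar z,\Delta z\rangle.$$
Subtracting $(I+\mathcal A_\psi)z=w$ from $(I+\mathcal A_{\psi'})z'=w'$ gives
$$\mathcal A_{\Delta\psi}\bar z=\Delta w-(I+\mathcal A_{\bar\psi})\Delta z.$$
Since $\|\mathcal A_{\bar\psi}\|\le1/8$ and $\|\Delta w\|\le\sqrt2$, we obtain
$$\lambda\|\Delta\psi\|^2+\tfrac78\|\Delta z\|^2\le\sqrt2\,\|\Delta z\|.$$
The first two bounds follow.

The same subtraction can be written as $\mathcal A_{\Delta\psi}z=\Delta w-(I+\mathcal A_{\psi'})\Delta z$. The right side has length at most $\sqrt2+\frac98\cdot2\le4$. The first block of the left side is $B_{\Delta\psi}f$. ∎

We turn to utility. The next claim says that $\Phi(eb^T)$ is close to a small set, however long $b$ is.

**Claim 3.4.** If $(\psi,e,f)=\mathsf{Split}(a,b)$, then $\|e\|\le\|a\|$ and $\|B_\psi f\|\le\|a\|$. Moreover, $\Phi(eb^T)$ is within distance $\sqrt\lambda\|a\|/2$ of $K(3\|a\|^2)$.

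*Proof.* Let $h=B_\psi f$ and $\rho=\Phi(ef^T)-\lambda\psi$. Taking $\varphi=0$ in (3) gives
$$0\le\langle\rho,\psi\rangle=\langle e,h\rangle-\lambda\|\psi\|^2.$$
By (2), $a=e+h$. As $\langle e,h\rangle\ge0$, both $e$ and $h$ have length at most $\|a\|$. Also $4\langle e,h\rangle\le\|e+h\|^2=\|a\|^2$. Hence
$$\|\lambda\psi\|\le\sqrt\lambda\|a\|/2\qquad\text{and}\qquad\langle\rho,\psi\rangle\le\|a\|^2/4.$$

By (3), $\langle\rho,\varphi\rangle\le\|a\|^2/4$ whenever $\|B_\varphi\|\le1/8$. By scaling, $\langle\rho,\varphi\rangle\le2\|a\|^2\|B_\varphi\|$ for every $\varphi$. Comparing with the support function shows that $\rho\in K(2\|a\|^2)$. Finally, (2) gives
$$\Phi(eb^T)=\lambda\psi+\rho+\Phi\big(e\,(B_\psi^Te)^T\big),$$
and the matrix in the last term has nuclear norm at most $\|a\|^2/8$. ∎

**Claim 3.5.** Suppose $\|a_i\|\le m_i$ and $\|R(b)\|_F\le m_i$. Except with probability $5\gamma$, round $i$ does not stop, $\|a_{i+1}\|\le m_{i+1}$, and
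$$\big\|\Phi(a_ib^T)-\hat y_i-\tfrac12\Phi(a_{i+1}b^T)\big\|\le3\sqrt\lambda\,m_i.$$

*Proof.* Let $\nu=\varphi-\psi=\sigma H^{-1/2}g$. We have $\|H^{-1/2}\|\le1/\sqrt\lambda$ and $\|R(f)^TH^{-1/2}\|\le1$. Also $B_\nu f=\sigma R(f)^TH^{-1/2}g$. Three uses of Fact 2.3 give
$$\|B_\nu\|\le\eta,\qquad \|B_\nu f\|\le\eta\|R(f)\|_F,\qquad \|R(b)B_\nu f\|\le\sigma t\|R(b)\|_F.\tag{4}$$
By the first bound, $\|B_\varphi\|\le\frac18+\eta\le\frac14$, so the round does not stop. By (2), $\|R(f)\|_F\le\|R(b)\|_F+\|B_\psi^Te\|\le2m_i$. Claim 3.4 and the second bound then give
$$\|a_{i+1}\|\le2\|B_\psi f\|+2\|B_\nu f\|\le(2+4\eta)m_i=m_{i+1}.$$

Next consider step (b). Write $y=\Phi(eb^T)+\sigma Ng+\sigma\sqrt\lambda\,g'$ with fresh $g,g'$. Two more uses of Fact 2.3 give $\|\sigma Ng\|\le\sqrt2\,\sigma t\,m_i$ and $\|B_{g'}\|\le t$. By Claim 3.4, some $y^*\in K(3m_i^2)$ is within $\sqrt\lambda m_i/2$ of $\Phi(eb^T)$. Thus
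$$y-y^*=\xi+\sigma\sqrt\lambda\,g',\qquad \|\xi\|\le\sqrt\lambda m_i/2+\sqrt2\,\sigma t\,m_i\le0.7\sqrt\lambda\,m_i.$$
Let $u=\|\hat y_i-y^*\|$. Since $\hat y_i$ is a projection onto a convex set containing $y^*$, and $\hat y_i-y^*\in K(6m_i^2)$,
$$u^2\le\langle y-y^*,\hat y_i-y^*\rangle\le\|\xi\|u+6m_i^2\sigma t\sqrt\lambda\le\|\xi\|u+\tfrac34\lambda m_i^2.$$
So $u\le1.6\sqrt\lambda m_i$, and therefore $\|\hat y_i-\Phi(eb^T)\|\le2.1\sqrt\lambda m_i$.

By (2), $a_i=e+\frac12a_{i+1}-B_\nu f$. Hence
$$\Phi(a_ib^T)=\Phi(eb^T)+\tfrac12\Phi(a_{i+1}b^T)-R(b)B_\nu f.$$
By (4), the last term has length at most $\sqrt\lambda m_i/8$. ∎

*Proof of Theorem 3.2.* Since $(1+2\eta)^J\le2$, we have $m\le m_i\le2^{i+1}m$ for all $i\le J$. Apply Claim 3.5 to each round and telescope:
$$\Big\|\Phi(ab^T)-\sum_{i<J}2^{-i}\hat y_i-2^{-J}\Phi(a_Jb^T)\Big\|\le6J\sqrt\lambda\,m.$$
In step 3,
$$\hat y_J-\Phi(a_Jb^T)=\sigma R(b)g+\sigma L(a_J)g'+\sigma^2R(g')g.$$
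Four uses of Fact 2.3, one of them for $\|g'\|\le t\sqrt d$, bound its length by $\sigma tm+\sigma tm_J+\sigma^2t^2\sqrt d$. We have $2^J\ge2d$ and $m\ge\sigma t$. So after multiplication by $2^{-J}$, this is at most $3\sigma tm\le\sqrt\lambda m$. The total error is at most $7J\sqrt\lambda\,m=56J^2\sigma t\,m$. ∎

## 4 Publishing Quadratic Forms

### 4.1 The Algorithm

Let $M_1,\dots,M_k$ be symmetric and not all zero. Recall that $F(x)=(x^TM_qx)_q$ and $W=\sum_qM_q^2$. Rescale so that $\|W\|=1$, and undo the scaling at the end.

For $0\le j<J$, let $\Pi_j$ project onto the eigenspaces of $W$ with eigenvalues in $(4^{-j-1},4^{-j}]$. Let $\Pi_J$ project onto those with eigenvalues in $[0,4^{-J}]$. For $j<J$ define
$$D_j=\Pi_j+2\sum_{i>j}\Pi_i,\qquad B^{(j)}_q=2^{j-1}\Pi_jM_qD_j.$$
The family $B^{(j)}$ is balanced. Indeed, $D_j^2\preceq4I$, and $D_j$ commutes with $W$ and vanishes on eigenvalues above $4^{-j}$. Therefore
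$$\sum_qB_q^{(j)}B_q^{(j)T}\preceq4^j\,\Pi_jW\Pi_j\preceq I,\qquad \sum_qB_q^{(j)T}B_q^{(j)}\preceq4^{j-1}D_jWD_j\preceq I.\tag{5}$$

> **Algorithm 2: Publishing quadratic forms**
>
> **Input:** a private point $x$, and symmetric $M_1,\dots,M_k$ with $\|W\|=1$.
>
> 1. Set $\hat\tau=\max\{0,\sqrt{x^TWx}+\sigma g\}+\sigma t$, with $g$ a scalar Gaussian.
> 2. For $j=0,\dots,J-1$, let $Y_j$ be the output of Algorithm 1 on the pair $(\Pi_jx,x)$, the family $B^{(j)}$, and $m=2^{j+1}\hat\tau$.
> 3. Set $Y_J=F\big(\Pi_J(x+\sigma g')\big)$.
> 4. Return $Y_J+\sum_{j<J}2^{1-j}Y_j$.

**Theorem 4.1.** Algorithm 2 is $(\epsilon,\delta)$-differentially private.

**Theorem 4.2.** Let $\Gamma=454J^3\sigma t=O\big(\log^5(2d)\log(2d/\delta\beta)/\epsilon\big)$. For every $x$, with probability at least $1-\beta$, the output of Algorithm 2 is within distance
$$\Gamma\sqrt{x^TWx}+\Gamma^2\sqrt{\|W\|}$$
of $F(x)$.

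*Proof of Theorem 4.1.* The maps $x\mapsto\|W^{1/2}x\|$ and $x\mapsto x$ have sensitivity at most $1$. So steps 1 and 3 are each $(\epsilon_0,\gamma)$-private by Fact 2.2. Neighboring points give neighboring pairs $(\Pi_jx,x)$, so Theorem 3.1 applies in step 2. In all we compose $J(2J+1)+2\le5J^2$ draws. ∎

*Proof of Theorem 4.2.* The bound scales with $F$, so assume $\|W\|=1$. Let $\tau=\sqrt{x^TWx}$ and $x_j=\Pi_jx$. By the symmetry of $M_q$,
$$x^TM_qx=x_J^TM_qx_J+\sum_{j<J}2^{1-j}\,x_j^TB_q^{(j)}x.$$
By Fact 2.3, $\max\{\tau,\sigma t\}\le\hat\tau\le\tau+2\sigma t$.

Fix $j<J$. We have $\|x_j\|^2\le4^{j+1}\tau^2$. By (5),
$$\sum_q\|B_q^{(j)}x\|^2\le4^{j-1}x^TD_jWD_jx\le4^j\tau^2.$$
So $m=2^{j+1}\hat\tau$ meets the hypothesis of Theorem 3.2. The term $2^{1-j}Y_j$ thus has error at most $224J^2\sigma t\,\hat\tau$.

For the last block let $v=\sigma\Pi_Jg'$. Then $Y_J-F(x_J)=(2v^TM_qx_J)_q+F(v)$. Since $\sum_q\|M_qx_J\|^2\le\tau^2$, Fact 2.3 bounds the first vector by $2\sigma t\tau$. It also gives $\|v\|\le\sigma t\sqrt d$, so
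$$\|F(v)\|\le\|v\|\sqrt{v^TWv}\le2^{-J}\|v\|^2\le\sigma^2t^2.$$

The total error is at most $227J^3\sigma t\,\hat\tau\le\Gamma\tau+\Gamma^2$. The failure probability is at most $\big(J(5J+4)+3\big)\gamma\le\beta$. ∎

### 4.2 Discussion and Comparison with Other Algorithms

The first term of Theorem 4.2 cannot be improved by more than logarithmic factors, for any workload.

**Theorem 4.3.** Let $\delta\le\epsilon/30$ and let $\mathsf{ALG}$ be $(\epsilon,\delta)$-differentially private. For every $x_0$ there is an $x$ with $\|x-x_0\|\le\sqrt d/(2\epsilon)$ and
$$\mathbb E\|\mathsf{ALG}(x)-F(x)\|^2\ge\frac{x_0^TWx_0}{32\epsilon^2}.$$

*Proof.* Let $\sum_is_iu_iv_i^T$ be a singular value decomposition of the Jacobian $DF(x_0)$. Then $\sum_is_i^2=4x_0^TWx_0$. Put $n=\lfloor1/\epsilon\rfloor$ and $x=x_0+\frac n2\sum_ib_iv_i$, with independent uniform signs $b_i$.

Fix $i$ and all signs except $b_i$, and let $x^+,x^-$ be the two remaining choices. Since $F$ is quadratic,
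$$\theta:=\langle u_i,F(x^+)-F(x^-)\rangle=n\,u_i^TDF\big(\tfrac{x^++x^-}2\big)v_i.$$
The Jacobian is linear in its argument. So $\theta$ has mean $ns_i$ over the other signs, and $\mathbb E\theta^2\ge n^2s_i^2$.

By group privacy, $\Pr[\mathsf{ALG}(x^+)\in S]\le e\Pr[\mathsf{ALG}(x^-)\in S]+0.1$ for all $S$. Hence any test between $x^+$ and $x^-$ has error probabilities summing to at least $1/4$. Consider the test that picks the point whose true answer along $u_i$ is nearer to the output. It shows that the squared error along $u_i$, averaged over $b_i$, is at least $\theta^2/32$. Sum over $i$ and use $n\ge1/(2\epsilon)$. ∎

When $x_0$ is far enough from the kernel of $W$, the quantities $x^TWx$ and $x_0^TWx_0$ agree up to a constant factor. There, Theorems 4.2 and 4.3 match up to logarithms.

For comparison, take $\|W\|=1$ and $\tau=\sqrt{x^TWx}$, and suppress logarithms and the dependence on $\epsilon$. The local sensitivity of $F$ is at most $2\tau+1$, and we allow the other mechanisms to calibrate their noise to it.

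*Noise on the answers.* Each of the $k$ coordinates receives noise of order $\tau+1$.

*Input perturbation.* Evaluate $F$ at a noisy copy of $x$ and subtract the bias. The second-order noise has squared length of order $\operatorname{tr}W$, which may be $d$.

*Projection.* Add noise to the answers and project onto the answers of matrices with nuclear norm at most $\|x\|^2$. The analysis of [NTZ13] bounds the squared error by $(\tau+1)\|x\|^2$.

| Method | $\ell_2$ error | Grows polynomially with |
|---|---|---|
| Noise on the answers | $\sqrt k\,(\tau+1)$ | $k$ |
| Input perturbation | $\tau+\sqrt{\operatorname{tr}W}$ | $d$ |
| Projection | $\lVert x\rVert\sqrt{\tau+1}$ | $\lVert x\rVert$ |
| Algorithm 2 | $\tau+1$ | none of these |

*Table 1: Error for $k$ quadratic forms.*

## 5 Publishing Distances

### 5.1 The Algorithm

We are given matrices $A_q$ with $\|A_q\|\le1$, vectors $c_q$, and positive weights $p_q$ summing to $1$. We want to publish $r_q=\|A_qx-c_q\|$. If $A_q$ is an orthogonal projection and $c_q$ lies in its range, then $r_q$ is the distance from $x$ to an affine subspace. For $v\in\mathbb R^k$ write $\|v\|_p^2=\sum_qp_qv_q^2$.

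We may assume $c_q=0$. Indeed, let $T=1+\max_q\|c_q\|$. Replace $x$ by $(x,T)$ and $A_q$ by $[\,A_q\ \ {-c_q/T}\,]/\sqrt2$. This adds one dimension, preserves adjacency and the norm bound, and divides every $r_q$ by $\sqrt2$.

Theorem 4.2 already estimates the squares $r_q^2$. But small distances would then suffer from errors caused by large ones. We therefore divide each query by a running estimate of its size. Let $n=\lceil\log_2(4d)\rceil$. In this section $\sigma$, $t$ and $\Gamma$ are computed from the parameters $(\epsilon,\delta,\beta)/(n+1)$.

> **Algorithm 3: Publishing distances**
>
> 1. Draw $\tilde x=x+\sigma g$, and set $u_q=\|A_q\tilde x\|+\Gamma\sqrt d$.
> 2. Repeat $n$ times:
>    - (a) Run Algorithm 2 with $M_q=\sqrt{p_q}\,A_q^TA_q/u_q$, obtaining $Y$.
>    - (b) Set $s_q=\max\{0,\,u_qY_q/\sqrt{p_q}\}$.
>    - (c) Replace $u_q$ by $\sqrt{s_q+\Gamma u_q}$.
> 3. Return $\hat r_q=\sqrt{s_q}$.

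**Theorem 5.1.** Algorithm 3 is $(\epsilon,\delta)$-differentially private. For every $x$, with probability at least $1-\beta$,
$$\|\hat r-r\|_p\le14\,\Gamma=O\!\left(\frac{\log^6(2d)\log(2d/\delta\beta)}{\epsilon}\right).$$

*Proof.* Privacy follows by composing $n+1$ steps. For utility, assume that $\|\sigma g\|\le\Gamma\sqrt d$ and that every call to Algorithm 2 meets its bound. This fails with probability at most $\beta$.

We maintain the invariant
$$u_q\ge\Gamma\ \text{ for all }q,\qquad \sum_qp_qr_q^2/u_q^2\le4.\tag{6}$$
It holds at the start, when $r_q\le u_q\le r_q+2\Gamma\sqrt d$. Under (6), the matrices of step (a) satisfy $x^TWx\le4$ and $\|W\|\le\Gamma^{-2}$. Put $\theta_q=|s_q-r_q^2|/u_q$. Theorem 4.2 gives $\|\theta\|_p\le3\Gamma$.

Let $u_q'$ be the value assigned in step (c). Clearly $u_q'\ge\Gamma$. Also
$$\frac{r_q^2}{u_q'^2}\le\frac{s_q+\theta_qu_q}{s_q+\Gamma u_q}\le1+\frac{\theta_q}{\Gamma}.$$
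The weighted average of the right side is at most $4$, so (6) is preserved.

Next we show that $u_q$ comes down to about $r_q$. We have
$$u_q'\le\sqrt{r_q^2+(\theta_q+\Gamma)u_q}\le r_q+\tfrac12u_q+\tfrac12(\theta_q+\Gamma).$$
So the excess $\xi_q=\max\{0,u_q-2r_q\}$ satisfies $\|\xi'\|_p\le\frac12\|\xi\|_p+2\Gamma$. Initially $\|\xi\|_p\le2\Gamma\sqrt d$. Hence $\|\xi\|_p\le5\Gamma$ at the start of the last repetition.

In that repetition, $|\hat r_q^2-r_q^2|=\theta_qu_q$ and $u_q\le2r_q+\xi_q$. If $\xi_q\le r_q$, then $|\hat r_q-r_q|\le\theta_qu_q/r_q\le3\theta_q$. Otherwise $|\hat r_q-r_q|\le\sqrt{3\theta_q\xi_q}\le3\theta_q+\xi_q$. Therefore $\|\hat r-r\|_p\le9\Gamma+5\Gamma$. ∎

### 5.2 Comparison with Other Algorithms

Adding noise to each distance gives error $\tilde O(\sqrt k/\epsilon)$. Debiased input perturbation estimates $r_q^2$ with error $\tilde O(r_q/\epsilon+\sqrt d/\epsilon^2)$, and so estimates $r_q$ with error $\tilde O(d^{1/4}/\epsilon)$. The bound of the projection mechanism grows with $\|x\|$, which here is unbounded. Theorem 5.1 replaces all of these by a polylogarithm.

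Some dependence on $d$ must remain. Bun, Ullman and Vadhan [BUV14] proved the following for an absolute constant $c>0$. Suppose a $(1,o(1/N))$-private algorithm takes $N$ records from $\{0,1\}^k$. Suppose that, with probability $2/3$, it estimates all but a $c$ fraction of the $k$ attribute means to within $1/3$. Then $N\ge\sqrt k/\mathrm{polylog}\,k$.

To apply this, take $d=2^k$. Encode a database with histogram $h$ by $x_i=\sqrt{h_i/2}$, so that replacing one record moves $x$ by at most $1$. Let $A_q$ project onto the records with attribute $q$. Then $2r_q^2$ is the number of such records.

Suppose the root-mean-square error under uniform weights is at most $\sqrt{cN}/9$. Then all but a $c$ fraction of the $r_q$ have error at most $\sqrt N/9$. After clipping to $[0,\sqrt{N/2}]$, these determine the counts to within $N/3$. Choosing $N$ just below the threshold, we conclude that for $\epsilon=1$ and $\delta=1/k$ the error must be at least $(\log d)^{1/4-o(1)}$.

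## 6 Discussion and Open Problems

**The largest error.** Theorem 5.1 holds for every public weighting of the queries, but it allows a small fraction of them to be answered badly. Can all $k$ distances be published with error $\mathrm{polylog}(k,d,1/\delta)/\epsilon$? Reweighting toward the bad queries makes the weights private, and then the spectral blocks of $W$ are private as well.

**The power of the logarithm.** The optimal exponent of $\log d$ for distance queries lies between $1/4$ and $7$. We used basic composition throughout and did not try to lower the upper end.

**Higher degree and online queries.** Claim 3.3 relies on the resolvent in (1), which is specific to degree two. We do not know an analogue for cubic forms. Our algorithm also needs the whole workload in advance, and we do not know whether the same error is possible when queries arrive one at a time.

## A Facts about Gaussians

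The arguments below are standard. We include them to fix the constants.

**Proving Fact 2.2.** Let $E=N'-N$. Then $H'-H=NE^T+EN^T+EE^T$. We have $\|H^{-1/2}N\|\le1$ and $\|H^{-1/2}E\|_F\le3/\sqrt\lambda$. So the matrix $D_0=H^{-1/2}H'H^{-1/2}-I$ satisfies
$$\|D_0\|_F\le6/\sqrt\lambda+9/\lambda\le7/\sqrt\lambda.$$
Let $\Sigma$ and $\Sigma'$ be the two covariances, and define $D$ by $I+D=\Sigma^{1/2}\Sigma'^{-1}\Sigma^{1/2}$. This matrix equals $I+D_0$ if $\kappa=-1$, and $(I+D_0)^{-1}$ if $\kappa=1$. With $v=\Sigma^{-1/2}(\mu-\mu')$, in both cases
$$\|D\|_F\le\frac{14}{\sqrt\lambda}\le\frac{\epsilon_0}{16t^2},\qquad \|v\|\le\frac5\sigma=\frac{\epsilon_0}{6t}.$$

At the point $Y=\mu+\Sigma^{1/2}g$, the logarithm of the ratio of the two densities is
$$\tfrac12\big(g^TDg-\operatorname{tr}D\big)+\tfrac12\big(\operatorname{tr}D-\ln\det(I+D)\big)+v^T(I+D)g+\tfrac12v^T(I+D)v.$$
The second term is at most $\frac12\|D\|_F^2$, and the fourth is at most $\|v\|^2$. The third exceeds $2t\|v\|$ with probability at most $e^{-t^2/2}$.

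For the first term, recall that a scalar Gaussian satisfies $\ln\mathbb E\,e^{s(g^2-1)}\le2s^2$ when $|s|\le1/4$. Diagonalize $D$ and apply Markov's inequality to $\exp\big((g^TDg-\operatorname{tr}D)/(4\|D\|_F)\big)$. This gives
$$\Pr\big[g^TDg-\operatorname{tr}D>3t^2\|D\|_F\big]\le e^{1/8-3t^2/4}\le e^{-t^2/2}.$$
Outside these two events the four terms sum to less than $\epsilon_0$. The events have total probability at most $2e^{-t^2/2}\le\gamma$, which proves the inequality. The last statement of the fact is the same calculation with $D=0$.

**Proving Fact 2.3.** The function $g\mapsto\|Ng\|$ is $\|N\|_F$-Lipschitz and has mean at most $\|N\|_F$. By Gaussian concentration, it exceeds $t\|N\|_F$ with probability at most $e^{-(t-1)^2/2}\le\gamma$.

For the second part, write $B_{Sg}=\sum_ig_iC_i$ with $C_i=\sum_qS_{qi}B_q$. For every $b$,
$$\sum_i\|C_ib\|^2=\|S^TR(b)\|_F^2\le\|b\|^2,$$
and likewise $\sum_i\|C_i^Ta\|^2\le\|a\|^2$ for every $a$. So the family $(C_i)$ is balanced. For such a family, the bound for matrix Gaussian series [Tro15, Theorem 4.1.1] states that $\Pr\big[\|\sum_ig_iC_i\|\ge t\big]\le2d\,e^{-t^2/2}$. This is at most $\gamma$.
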